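\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\MF}{\mathcal M_F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bE}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}

\title{A short proof of the super-Brownian limit\\
for the spatial Lambda-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox and Perkins showed that in dimensions $d\ge2$ a rare type in the
spatial Lambda-Fleming-Viot process with fixed impact factor converges,
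after rescaling, to super-Brownian motion. We give a short proof under
the same hypotheses. The martingale square function is identified by
applying the generator to one quadratic functional, in the same way in
all dimensions. In the plane the proof also evaluates the branching
rate, which is $4\pi$ times the diffusion coefficient.
\end{abstract}

\section{Introduction}

The aim of this note is to give a simple proof of the main theorem of
Cox and Perkins \cite{CP}, on the convergence of rescaled spatial
Lambda-Fleming-Viot (SLFV) processes to super-Brownian motion (SBM).
The SLFV process \cite{E08,BEV} describes gene frequencies in a
population spread over a continuum. Chetwynd-Diggle and Etheridge
\cite{CDE} obtained SBM as its limit when the impact of each
reproduction event tends to zero. In \cite{CP} the impact is held fixed.
Local correlations then survive in the limiting branching rate, as they
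do for the fixed kernel voter models of \cite{CDP}, and $d=2$ is the
critical dimension.

We begin with the model. Fix $d\ge2$, a radius $r>0$ and an impact
factor $\rho\in(0,1]$ (nothing moves if $\rho=0$). Write $B_r(x)$ for
the closed ball about $x$, $B_r=B_r(0)$, and $|B_r|$ for its volume. For
functions $w,\phi$ on $\Rd$ put
\[
w(\phi)=\int w(y)\phi(y)\,dy,\qquad
\bar w(x)=\frac1{|B_r|}\int_{B_r(x)}w(y)\,dy .
\]
Let $\cW$ be the set of compactly supported Borel functions
$w:\Rd\to[0,1]$. The SLFV process $w_t\in\cW$ is driven by a Poisson
point process $\Pi$ of intensity $dx\otimes dt$. At an event
$(x,t)\in\Pi$ a parent is sampled uniformly from $B_r(x)$. Its type
$\alpha\in\{0,1\}$ thus equals $1$ with probability $\bar w_{t-}(x)$,
and we set
\begin{equation}\label{e:dyn}
w_t=(1-\rho)w_{t-}+\rho\alpha\ \text{ on }B_r(x),\qquad
w_t=w_{t-}\ \text{ elsewhere.}
\end{equation}
Let $\bar U$ be the sum of two independent uniform points of $B_r$. Its
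density is $h(u)=|B_r\cap B_r(u)|/|B_r|^2$, and its covariance matrix is
$\bar\sigma^2$ times the identity, where
$\bar\sigma^2=2|B_r|^{-1}\int_{B_r}x_1^2\,dx$. Set
\[
\lambda=\rho|B_r|,\qquad \sigma^2=\lambda\bar\sigma^2 .
\]

The two-particle dual follows a pair of ancestral lineages
\cite[Definition~2.4]{CDE}. An event centred at $x$ marks each lineage
in $B_r(x)$ independently with probability $\rho$, and the marked
lineages merge and move to one uniform point of $B_r(x)$. Let
$P_{\{y,z\}}$ be the law of the pair started from $y$ and $z$, let
$\tau$ be its coalescence time, and define
\[
\gamma_e(t)=\frac1{|B_r|^2}\int_{B_r}\int_{B_r}
P_{\{y,z\}}(\tau>t)\,dy\,dz .
\]

\begin{proposition}\label{p:gamma}
If $d\ge3$, then $\gamma_e=\lim_{t\to\infty}\gamma_e(t)$ is positive. If
$d=2$, then $\gamma_e=\lim_{t\to\infty}(\log t)\gamma_e(t)$ exists and
equals $4\pi\sigma^2/\lambda^2=2/\rho$.
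\end{proposition}

The existence and positivity of these limits is stated in \cite{CP},
where it is noted that the planar case also follows from
\cite[Lemma~4.10]{EFPS}. We prove the proposition from scratch. The
value $2/\rho$ appears to be new.

Let $\MF(\Rd)$ be the space of finite measures with the weak topology.
Let $C_b^3$ consist of the functions on $\Rd$ whose derivatives of orders
$0$ to $3$ are bounded and continuous, and $C_0^3$ of those which also
vanish at infinity. A continuous $\MF(\Rd)$-valued process $X$ started at
$X_0$ is SBM$(X_0,\sigma^2,b)$ if for each $\phi\in C_0^3$,
\begin{equation}\label{e:MP}
\begin{gathered}
M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s\Big(\frac{\sigma^2}2\Delta\phi\Big)ds\\
\text{is a local martingale with }\
\langle M(\phi)\rangle_t=b\int_0^tX_s(\phi^2)\,ds,
\end{gathered}
\end{equation}
in the right-continuous filtration of $X$. This determines the law of $X$
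\cite[Theorem~A.1]{CDP}.

For real $N\ge3$ put
\[
K'=\begin{cases}\log N&\text{if }d=2,\\ 1&\text{if }d\ge3,\end{cases}
\qquad \theta=\frac{K'}N,\qquad \phi_N(x)=\phi(x/\sqrt N).
\]
Given SLFV processes $w^{(N)}$, all with parameters $r$ and $\rho$,
define
\[
X^N_t(\phi)=\theta\,w^{(N)}_{Nt}(\phi_N).
\]
Equivalently, $X^N_t$ has density $K'N^{d/2-1}w^{(N)}_{Nt}(\sqrt Nx)$.

\begin{theorem}[Cox and Perkins \cite{CP}]\label{t:main}
Let $d\ge2$. Assume that $w_0^{(N)}\in\cW$ for each $N$ and that
$X^N_0\to X_0$ in $\MF(\Rd)$. Then $X^N$ converges weakly in
$D([0,\infty),\MF(\Rd))$ to SBM$(X_0,\sigma^2,b)$, with
\[
\sigma^2=\rho|B_r|\bar\sigma^2\quad\text{and}\quad b=\rho^2|B_r|^2\gamma_e .
\]
\end{theorem}

For $d=2$ we get $b=4\pi\sigma^2$, the relation found for the voter
model in \cite{CDP}.

\begin{remark}\label{r:table}
In \cite{CP} the dual is defined by the marking rule above, and is then
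described by a table of transitions, display (1.5) of the arXiv version.
The table gives a lineage that jumps alone the displacement $\bar U$.
This does not agree with the marking rule when the lineages are less than
$2r$ apart. We always use the marking rule. The Appendix, which is not
needed for the proof, shows that the theorem would be false if $\gamma_e$
were computed from the table.
\end{remark}

As in \cite{CDP,CDE,CP}, we take limits in a semimartingale
decomposition of $X^N(\phi)$. The difficulty is to show that the square
function of its martingale part is close to $b\int_0^tX^N_s(\phi^2)ds$.
The only earlier proof we know, that of \cite{CP}, cuts time into short
blocks and applies duality in each. It relies on a time change of the
dual, on hitting estimates for planar walks, on a bound for the mass of
close pairs, and on a reflection coupling for the asymptotics of
$\gamma_e(t)$.

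We replace all of these by one computation. Let
$f(u)=E_{\{u,0\}}[e^{-\tau/N}]$ and
\[
Z_t=\iint\phi^2\Big(\frac{y+z}2\Big)f\big(\sqrt N(y-z)\big)
X^N_t(dy)X^N_t(dz).
\]
Because of the first-jump equation for $f$, the drift of $Z$ is, up to a
small error, the difference that we want to control. On the other hand,
$Z$ is small for \emph{every} configuration of bounded mass, by the
Cauchy--Schwarz inequality and $0\le w\le1$. So we need no information on
how the mass is arranged in space, and the duality relation is never
used. The two facts we need about $f$ are read off from its Fourier
transform.

The ingredients have a long history. Adding a small corrector is the
perturbed test function method of \cite{PSV}, and building it from a
resolvent is familiar from \cite{KV}. The decomposition of $Z$ resembles
the Tanaka formula for collision local times in \cite{BEP}. In genetics
$f$ is the probability of identity by descent, and its Fourier analysis
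goes back to the Wright--Mal\'ecot formula; see \cite{BDE}.

Section~\ref{s:mart} gives the semimartingale decomposition.
Section~\ref{s:dual} studies $f$ and proves Proposition~\ref{p:gamma}.
In Section~\ref{s:main} the theorem is deduced from a square function
estimate, which is proved in Section~\ref{s:square}.

\paragraph{Constants.} The letter $C$ and the constants implicit in
$O(\cdot)$ may depend on $d,r,\rho$, and on the test function $\phi$,
time horizon $T$ and mass bound $A$ when these are present. They never
depend on $N$ or on the configuration $w$.

\section{Martingale decomposition}\label{s:mart}

By \eqref{e:dyn}, an event centred at $x$ adds to $w\in\cW$ the function
\[
J_x(y)=\rho\,(\alpha-w(y))\,1_{B_r(x)}(y),
\]
where $\alpha$ is Bernoulli with mean $\bar w(x)$. Writing $\bE$ for the
average over $\alpha$, the generator is
$LH(w)=\int\bE[H(w+J_x)-H(w)]\,dx$. The function $J_x$ does not change
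sign, so
\begin{equation}\label{e:sign}
\|J_x\|_1=|J_x(\1)|=\lambda|\alpha-\bar w(x)|\le\lambda ,
\end{equation}
where $\1$ is the constant function. With $\cA\phi=\lambda(h*\phi-\phi)$,
we also have
\begin{equation}\label{e:Jmom}
\int\bE J_x(y)\,dx=\cA w(y),\qquad
\int\bE\|J_x\|_1^2\,dx=\lambda^2\int\bar w(1-\bar w)\,dx\le\lambda^2w(\1).
\end{equation}
For a bounded symmetric Borel function $F$ on $\Rd\times\Rd$ let
\[
Q_F(w)=\iint F(y,z)w(y)w(z)\,dy\,dz,\qquad
\Gamma_F(w)=\int\bE\,Q_F(J_x)\,dx .
\]
Expand $Q_F(w+J_x)$, and use \eqref{e:Jmom} and the symmetry of $\cA$.
This gives
\begin{equation}\label{e:LQ}
L[w(\phi)]=w(\cA\phi),\qquad
LQ_F=Q_{(\cA_y+\cA_z)F}+\Gamma_F ,
\end{equation}
where $\phi$ is bounded and a subscript on $\cA$ names the variable on
which it acts.

An event has no effect unless its ball meets the current support. Each
such event increases the rate of further ones by at most $|B_{2r}|$.
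Their number $n_t$ up to time $t$ is therefore dominated by a linear birth
process with immigration, and has all moments. Moreover
$\sup_{s\le t}w_s(\1)\le w_0(\1)+\lambda n_t$. Hence $w_t$ is a
nonexplosive jump process, and for $H(w)=w(\phi)$ or $H=Q_F$,
\begin{equation}\label{e:dynkin}
H(w_t)-H(w_0)-\int_0^tLH(w_s)\,ds
\end{equation}
is a finite variation martingale with all moments finite. When
$H(w)=w(\phi)$, its predictable square function grows at rate
$\int\bE[J_x(\phi)^2]dx=\Gamma_{\phi\otimes\phi}(w)$.

We now rescale, and drop the superscript from $w^{(N)}$. For
$\phi\in C_b^3$,
\begin{equation}\label{e:semi}
X^N_t(\phi)=X^N_0(\phi)+\int_0^tX^N_s(\cA_N\phi)\,ds+M^N_t(\phi),
\end{equation}
where $\cA_N\phi(x)=N\lambda E[\phi(x+\bar U/\sqrt N)-\phi(x)]$, and
$M^N(\phi)$ is a martingale with
\begin{equation}\label{e:bracket}
\langle M^N(\phi)\rangle_t
=N\theta^2\int_0^t\Gamma_{\phi_N\otimes\phi_N}(w_{Ns})\,ds,\qquad
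|M^N_t(\phi)-M^N_{t-}(\phi)|\le\lambda\theta\|\phi\|_\infty .
\end{equation}
By Taylor's formula, with $C$ independent of $\phi$,
\begin{equation}\label{e:taylor}
\|\cA_N\phi\|_\infty\le C\|D^2\phi\|_\infty,\qquad
\Big\|\cA_N\phi-\frac{\sigma^2}2\Delta\phi\Big\|_\infty
\le CN^{-1/2}\|D^3\phi\|_\infty .
\end{equation}
In particular the total mass $S_t=X^N_t(\1)$ is a martingale. We write
$S^*_T=\sup_{t\le T}S_t$.

\section{The two particle dual}\label{s:dual}

Fix $N$, and let
\[
f(u)=E_{\{u,0\}}[e^{-\tau/N}],\qquad g=1-f .
\]
Both functions are even and take values in $[0,1]$, and $g(0)=0$. Define
\begin{equation}\label{e:c}
c=c_N=\rho^2\int_{B_r}\int_{B_r}g(y-z)\,dy\,dz
=\lambda^2\int hg
=\lambda^2\int_0^\infty e^{-s}\gamma_e(Ns)\,ds ,
\end{equation}
so that $0<c\le\lambda^2$, and
\[
k(y,z)=\rho^2\big[\bar g(y)+\bar g(z)-g(y-z)\big]1_{B_r}(y)1_{B_r}(z),
\qquad
\mu(y-z)=\int k(y-x,z-x)\,dx .
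\]
Each of $\rho^2\bar g(y)$, $\rho^2\bar g(z)$ and $\rho^2g(y-z)$ has
integral $c$ over $B_r\times B_r$. Therefore
\begin{equation}\label{e:mu}
\int\mu=c,\qquad \|\mu\|_1\le\|k\|_1\le3c,\qquad |\mu|\le C1_{B_{2r}} .
\end{equation}
The next lemma shows that the same kernel $k$ governs the interaction of
two lineages and the covariance of a forward jump.

\begin{lemma}\label{l:k}
(a) $f/N-2\cA f=\mu$ on $\Rd\setminus\{0\}$, and $f$ is integrable.

(b) For $w\in\cW$ and $x\in\Rd$,
\[
\bE\iint g(y-z)J_x(y)J_x(z)\,dy\,dz
=c\,\bar w(x)-\iint k(y-x,z-x)w(y)w(z)\,dy\,dz .
\]
\end{lemma}

\begin{proof}
(a) Place the lineages at $y\ne z$ and let $u=y-z$. An event centred at
$x$ marks them with probabilities $q_1=\rho1_{B_r}(y-x)$ and
$q_2=\rho1_{B_r}(z-x)$. Consider $g$ evaluated at their difference. Its
mean change is $D_1=\bar g(z-x)-g(u)$ if only the first is marked,
$D_2=\bar g(y-x)-g(u)$ if only the second is, and $-g(u)$ if both are. So
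the generator $\cG$ of the difference satisfies
\begin{align*}
\cG g(u)&=\int\big[q_1(1-q_2)D_1+q_2(1-q_1)D_2-q_1q_2\,g(u)\big]dx\\
&=\int(q_1D_1+q_2D_2)\,dx-\int q_1q_2\big(D_1+D_2+g(u)\big)dx
=2\cA g(u)-\mu(u).
\end{align*}
Conditioning on the first jump gives $\cG f(u)=f(u)/N$. Since
$\cG f=-\cG g$ and $\cA f=-\cA g$, the equation follows. Write it as
$f=(2\lambda+1/N)^{-1}(\mu+2\lambda h*f)$ and iterate. As $f$ is bounded,
we get
$f=\sum_{n\ge0}(2\lambda)^n(2\lambda+1/N)^{-n-1}h^{*n}*\mu$ almost
everywhere, and this series converges in $L^1$.

(b) By translation we may take $x=0$. For $y,z\in B_r$,
\[
\bE[J_0(y)J_0(z)]
=\rho^2\big[\bar w(0)-\bar w(0)w(y)-\bar w(0)w(z)+w(y)w(z)\big].
\]
Multiply by $g(y-z)$ and integrate over $B_r\times B_r$. The first term
gives $c\,\bar w(0)$. For the second, note that
\[
\bar w(0)\int_{B_r}g(y-z)\,dz=\bar g(y)\int_{B_r}w(z)\,dz ,
\]
and similarly for the third. The last three terms thus add up to
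$-\iint k(y,z)w(y)w(z)\,dy\,dz$.
\end{proof}

Let $\delta_N=(\log N)^{-1/2}$ if $d=2$, and $\delta_N=N^{-1/4}$ if
$d\ge3$.

\begin{lemma}\label{l:fourier}
(a) If $d=2$ then $1/c_N=(\log N)/(4\pi\sigma^2)+O(1)$. If $d\ge3$ then
$1/c_N=O(1)$.

(b) For every $w\in\cW$,
$\ \theta\|f*w\|_\infty\le C\delta_N\big(\theta w(\1)\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\hat f(p)=\int e^{ip\cdot u}f(u)du$. By Lemma~\ref{l:k}(a),
\[
\hat f(p)=\frac{\hat\mu(p)}{1/N+a(p)},\qquad\text{where }a=2\lambda(1-\hat h).
\]
The function $\hat h$ is the square of the transform of $1_{B_r}/|B_r|$,
so it is nonnegative and integrable. It is less than $1$ away from the
origin and tends to $0$ at infinity. Together with Taylor's formula this
gives
\[
a(p)=\sigma^2|p|^2+O(|p|^4),\qquad a(p)\ge(|p|^2\wedge1)/C .
\]
By \eqref{e:mu}, $|\hat\mu|\le3c$, $\hat\mu(p)=c\,(1+O(|p|))$ and
$\|\hat\mu\|_2\le C$.

(a) By \eqref{e:c} and Parseval's identity,
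\[
1-\frac c{\lambda^2}=\int hf
=\frac1{(2\pi)^d}\int\frac{\hat h(p)\hat\mu(p)}{1/N+a(p)}\,dp .
\]
The region $|p|>1$ contributes $O(c)$. If $d\ge3$, so does the region
$|p|\le1$, because $|p|^{-2}$ is integrable there. If $d=2$, the
integrand on $|p|\le1$ is $c/(1/N+\sigma^2|p|^2)+O(c/|p|)$, so this
region contributes
\[
\frac{c}{4\pi\sigma^2}\log(1+\sigma^2N)+O(c).
\]
Dividing by $c$ proves (a).

(b) By Plancherel's identity, split in the same way,
\[
\|f\|_2^2\le C+Cc^2\int_0^1\frac{s^{d-1}\,ds}{(1/N+s^2)^2}
\le\begin{cases}C+Cc^2N&\text{if }d=2,\\ C\sqrt N&\text{if }d\ge3.\end{cases}
\]
For $d=2$, part (a) and $c\le\lambda^2$ give $c\le C/\log N$. So in both
cases $\theta\|f\|_2^2\le C\delta_N^2$. Finally
$\|f*w\|_\infty\le\|f\|_2\|w\|_2\le\|f\|_2\,w(\1)^{1/2}$, since
$0\le w\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gamma}]
The function $\gamma_e(t)$ is nonincreasing. If $d\ge3$, then
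\eqref{e:c} gives $c_N\to\lambda^2\gamma_e$, and this limit is positive
by Lemma~\ref{l:fourier}(a). If $d=2$, the same lemma shows that
$\Lambda(t)=\int_0^\infty e^{-s}\gamma_e(ts)\,ds$ satisfies
$(\log t)\Lambda(t)\to4\pi\sigma^2/\lambda^2$. For $\vep>0$,
monotonicity gives
\begin{align*}
\Lambda(\vep t)&\ge(1-e^{-1/\vep})\gamma_e(t),\\
\Lambda(t/\vep)&\le\gamma_e(t)+\vep\int_0^1\gamma_e(ts)\,ds
\le\gamma_e(t)+e\,\vep\Lambda(t).
\end{align*}
Multiply by $\log t$, and let $t\to\infty$ and then $\vep\to0$. We obtain
$(\log t)\gamma_e(t)\to4\pi\sigma^2/\lambda^2$. This equals $2/\rho$,
because $\lambda=\rho\pi r^2$ and $\bar\sigma^2=r^2/2$.
\end{proof}

We have also shown that, for all $d\ge2$,
\begin{equation}\label{e:bN}
b_N:=K'c_N\ \text{ is bounded, and }\ b_N\to\lambda^2\gamma_e=b
\ \text{ as }N\to\infty.
\end{equation}

\section{Proof of the main theorem}\label{s:main}

The following estimate is proved in Section~\ref{s:square}.

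\begin{proposition}\label{p:square}
Let $A,T>0$ and $\phi\in C_b^3$. Whenever $N\ge3$ and $X^N_0(\1)\le A$,
\begin{gather}
E[(S^*_T)^2]\le C,\label{e:L2}\\
E\bigg[\sup_{t\le T}\Big|\langle M^N(\phi)\rangle_t
-b_N\int_0^tX^N_s(\phi^2)\,ds\Big|^{4/3}\bigg]\le C\delta_N^{4/3}.
\label{e:square}
\end{gather}
\end{proposition}

Given this, the argument is standard. A sequence of c\`adl\`ag processes
is \emph{$C$-tight} if it is tight and all its limit points are
continuous. We use two general criteria.
\begin{enumerate}
\item[(T1)] Square integrable martingales $M^n$ started at $0$ are
$C$-tight if the $\langle M^n\rangle$ are $C$-tight and the jumps of $M^n$
are bounded by constants tending to $0$
\cite[Theorem~VI.4.13 and Proposition~VI.3.26]{JS}.
\item[(T2)] $\MF(\Rd)$-valued processes $X^n$ are $C$-tight under the
following two conditions \cite[Theorem~II.4.1]{P02}. First, $X^n(\phi)$
is $C$-tight for each $\phi$ in a class of bounded continuous functions
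which contains $\1$ and separates finite measures. Second, for all
$\vep,T>0$ there is a compact set $D$ with
$\sup_nP(\sup_{t\le T}X^n_t(D^c)>\vep)<\vep$.
\end{enumerate}
We also use the Burkholder--Davis--Gundy (BDG) inequality: for $p\ge1$ and
a martingale $M$ started at $0$, with quadratic variation $[M]$,
$E\sup_{t\le T}|M_t|^p\le C_pE\big([M]_T^{p/2}\big)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $N\to\infty$ along any sequence. The measures $X^N_0$ are then tight
and have bounded mass.

\emph{Tightness.} Let $\phi\in C_b^3$. The processes
$\int_0^tX^N_s(\cA_N\phi)ds$ and $b_N\int_0^tX^N_s(\phi^2)ds$ are
Lipschitz on $[0,T]$ with constant $CS^*_T$, so they are $C$-tight by
\eqref{e:L2}. By \eqref{e:square}, $\langle M^N(\phi)\rangle$ is
$C$-tight. Now (T1), \eqref{e:bracket} and \eqref{e:semi} show that
$M^N(\phi)$ and $X^N(\phi)$ are $C$-tight.

Choose a smooth $\chi:\Rd\to[0,1]$ which is $0$ on $B_1$ and $1$ off
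$B_2$, and let $\chi^R(x)=\chi(x/R)$. By \eqref{e:taylor},
$|\cA_N\chi^R|\le C_1R^{-2}$ with $C_1$ independent of $N$ and $R$. Hence
$X^N_t(\chi^R)+C_1R^{-2}\int_0^tS_s\,ds$ is a nonnegative submartingale,
and Doob's inequality gives
\[
\vep\,P\Big(\sup_{t\le T}X^N_t(B_{2R}^c)>\vep\Big)
\le X^N_0(B_R^c)+2C_1R^{-2}TX^N_0(\1).
\]
The right side tends to $0$ as $R\to\infty$, uniformly along our sequence.
By (T2), $X^N$ is $C$-tight.

\emph{The limit.} Suppose $X^N\Rightarrow X$ along a subsequence, and let
$\phi\in C^3_0$. Define $M(\phi)$ by the formula in \eqref{e:MP}, and let
$V_t=b\int_0^tX_s(\phi^2)ds$. Since $X$ is continuous, the continuous
mapping theorem, together with \eqref{e:semi}, \eqref{e:taylor},
\eqref{e:bN} and Proposition~\ref{p:square}, gives
\[
\big(X^N,M^N(\phi),\langle M^N(\phi)\rangle\big)\Rightarrow\big(X,M(\phi),V\big).
\]
Write $M^N$ for $M^N(\phi)$ and fix $t$. By Proposition~\ref{p:square},
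$\langle M^N\rangle_t$ is bounded in $L^{4/3}$. So is $[M^N]_t$, because
\[
E\big[([M^N]_t-\langle M^N\rangle_t)^2\big]
=E\sum_{s\le t}(M^N_s-M^N_{s-})^4\le C\theta^2E\langle M^N\rangle_t .
\]
By BDG, $M^N_t$ is bounded in $L^{8/3}$. Thus, if $Y^N$ is either of the
martingales $M^N$ and $(M^N)^2-\langle M^N\rangle$, the variables $Y^N_t$
are uniformly integrable. We may therefore pass to the limit in
\[
E\big[(Y^N_t-Y^N_s)\,G(X^N_{s_1},\dots,X^N_{s_n})\big]=0,
\]
where $s_1,\dots,s_n\le s<t$ and $G$ is bounded and continuous. It follows
that $M(\phi)$ and $M(\phi)^2-V$ are martingales in the filtration of
$X$. Being continuous, they are also martingales in its right-continuous
version. So $X$ solves \eqref{e:MP}, and is SBM$(X_0,\sigma^2,b)$.
\end{proof}

\section{The square function: Proof of Proposition~\ref{p:square}}
\label{s:square}

Fix $\phi\in C_b^3$, and define
\[
\psi=\phi_N^2,\qquad F(y,z)=\psi\Big(\frac{y+z}2\Big)f(y-z).
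\]
Then $F$ is symmetric and $0\le F(y,z)\le Cf(y-z)$. Also
$\|\nabla\psi\|_\infty\le CN^{-1/2}$ and $\|D^2\psi\|_\infty\le CN^{-1}$.
The main step is a deterministic estimate.

\begin{lemma}\label{l:corr}
For every $w\in\cW$,
\[
\big|LQ_F(w)-\Gamma_{\phi_N\otimes\phi_N}(w)+c\,w(\psi)\big|
\le C\big(N^{-1/2}+N^{-1}\|f*w\|_\infty\big)w(\1).
\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to an error bounded as on the right side,
and let
\[
I=\iint\psi\Big(\frac{y+z}2\Big)\mu(y-z)w(y)w(z)\,dy\,dz .
\]
We compute the two terms of $LQ_F$ in \eqref{e:LQ}.

Let $m=(y+z)/2$ and $u=y-z\ne0$. Using in turn the symmetry of $\bar U$,
the bound on $D^2\psi$, and Lemma~\ref{l:k}(a), we find
\begin{align*}
(\cA_y+\cA_z)F(y,z)
&=\lambda E\Big[\big(\psi(m+\tfrac12\bar U)+\psi(m-\tfrac12\bar U)\big)
f(u+\bar U)\Big]-2\lambda\psi(m)f(u)\\
&=2\psi(m)\cA f(u)+O\big(N^{-1}h*f(u)\big)\\
&=-\psi(m)\mu(u)+O\big(N^{-1}(f+h*f)(u)\big).
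\end{align*}
Since $\|h*f*w\|_\infty\le\|f*w\|_\infty$, it follows that
\begin{equation}\label{e:first}
Q_{(\cA_y+\cA_z)F}(w)\approx-I .
\end{equation}

Next, if $y,z\in B_r(x)$, then both $\psi(\frac{y+z}2)$ and
$\phi_N(y)\phi_N(z)$ equal $\psi(x)+O(N^{-1/2})$. As $f=1-g$, for such
$y,z$ we have
\[
F(y,z)=\phi_N(y)\phi_N(z)-\psi(x)g(y-z)+O(N^{-1/2}).
\]
Multiply by $J_x(y)J_x(z)$, which vanishes unless $y,z\in B_r(x)$, apply
$\bE$, and integrate over $x,y,z$. By \eqref{e:Jmom} the error term
contributes $O(N^{-1/2}w(\1))$. So Lemma~\ref{l:k}(b) gives
\[
\Gamma_F(w)\approx\Gamma_{\phi_N\otimes\phi_N}(w)-c\int\psi\bar w
+\iiint\psi(x)k(y-x,z-x)w(y)w(z)\,dx\,dy\,dz .
\]
Here $c\int\psi\bar w=c\,w(\bar\psi)\approx c\,w(\psi)$. In the triple
integral replace $\psi(x)$ by $\psi(\frac{y+z}2)$. This turns it into
$I$, and since $w(z)\le1$ the cost is at most $CN^{-1/2}\|k\|_1w(\1)$.
Therefore
\begin{equation}\label{e:second}
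\Gamma_F(w)\approx\Gamma_{\phi_N\otimes\phi_N}(w)-c\,w(\psi)+I .
\end{equation}
Adding \eqref{e:first} and \eqref{e:second} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:square}]
Let $Z_t=\theta^2Q_F(w_{Nt})$. By \eqref{e:dynkin},
\[
\tilde M_t=Z_t-Z_0-N\theta^2\int_0^tLQ_F(w_{Ns})\,ds
\]
is a martingale. Multiply the estimate of Lemma~\ref{l:corr} by
$N\theta^2$, and use \eqref{e:bracket} and $N\theta c=b_N$. We obtain
\begin{equation}\label{e:key}
\langle M^N(\phi)\rangle_t-b_N\int_0^tX^N_s(\phi^2)\,ds
=Z_t-Z_0-\tilde M_t+\int_0^t\cE_s\,ds ,
\end{equation}
where $|\cE_s|\le C(K'N^{-1/2}+\theta\|f*w_{Ns}\|_\infty)S_s$. We also
have $0\le Z_s\le C\theta\|f*w_{Ns}\|_\infty S_s$. Since
$K'N^{-1/2}\le C\delta_N$, Lemma~\ref{l:fourier}(b) gives the pathwise
bound
\begin{equation}\label{e:small}
\sup_{s\le T}\big(Z_s+|\cE_s|\big)\le C\delta_N\big(1+(S^*_T)^{3/2}\big).
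\end{equation}

First take $\phi=\1$, and let $\kappa=E[(S^*_T)^2]$, which is finite by
Section~\ref{s:mart}. Taking expectations in \eqref{e:key}, and using the
inequalities of Doob and Jensen, we get
\[
\tfrac14\kappa\le E[S_T^2]=S_0^2+E\langle M^N(\1)\rangle_T
\le A^2+b_NTA+C\delta_N(1+\kappa^{3/4}).
\]
So $\kappa\le C(1+\kappa^{3/4})$, which proves \eqref{e:L2}.

Now let $\phi$ be general. By \eqref{e:small} and \eqref{e:L2}, the terms
on the right of \eqref{e:key} other than $\tilde M$ have suprema over
$[0,T]$ of $L^{4/3}$ norm at most $C\delta_N$. It remains to bound
$\tilde M$. At a jump from $w$ to $w'=w+J_x$, the symmetry of $F$ gives
\[
|Q_F(w')-Q_F(w)|=\Big|\iint F(y,z)J_x(y)(w+w')(z)\,dy\,dz\Big|
\le C\|J_x\|_1\big(\|f*w\|_\infty+\|f*w'\|_\infty\big).
\]
By \eqref{e:sign}, $\theta\|J_x\|_1$ is the size of the simultaneous jump
of $S$. Lemma~\ref{l:fourier}(b) therefore yields
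\[
|Z_t-Z_{t-}|\le C\delta_N(S^*_T)^{1/2}\,|S_t-S_{t-}|\qquad\text{for }t\le T.
\]
The martingales $\tilde M$ and $M^N(\1)$ have finite variation and the
same jumps as $Z$ and $S$, respectively. Summing the squared jumps gives
$[\tilde M]_T\le C\delta_N^2S^*_T[M^N(\1)]_T$. Moreover
$E([M^N(\1)]_T)\le E[S_T^2]\le C$. By BDG and H\"older's inequality,
\[
E\sup_{t\le T}|\tilde M_t|^{4/3}
\le C\delta_N^{4/3}\big(E[(S^*_T)^2]\big)^{1/3}
\big(E([M^N(\1)]_T)\big)^{2/3}\le C\delta_N^{4/3}.
\]
This proves \eqref{e:square}, and completes the proof of
Theorem~\ref{t:main}.
\end{proof}

\section{Appendix: The transitions of the dual}

We justify Remark~\ref{r:table}. Suppose that the lineages are at $y$ and
$z$, and that an event marks only the first. The centre of this event has
density proportional to $1_{B_r(y)}(1-\rho1_{B_r(z)})$. For
$0<|y-z|<2r$ this is not uniform on $B_r(y)$, and the mean jump points
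away from $z$.

To see that the constant is affected, take $d=2$ and $\rho<1$, and let
$f_*$ and $g_*=1-f_*$ be the analogues of $f$ and $g$ for the tabulated
chain. Its difference process jumps from $u\ne0$ to $u+\bar U$ at rate
$2\lambda\beta(u)$, where $\beta=1-\lambda h\ge1-\rho$, and to $0$ at
rate $\lambda^2h(u)$. So, away from the origin,
\begin{equation}\label{e:table}
f_*/N=2\beta\cA f_*+\lambda^2hg_* .
\end{equation}
Hence $f_*/N-2\cA f_*=\lambda^2hg_*/\beta+O(N^{-1}1_{B_{2r}})$. With
$c_*=\lambda^2\int hg_*/\beta$, the Parseval computation in
Lemma~\ref{l:fourier}(a) now reads
\[
1=\frac{c_*\log N}{4\pi\sigma^2}+O(c_*)+O\Big(\frac{\log N}N\Big),
\]
and so $c_*\log N\to4\pi\sigma^2$.

Since $f_*\ge0$, \eqref{e:table} also gives $g_*\ge(1-\rho)\,h*g_*$. The
function $(h^2)*h$ is bounded below by a positive constant on $B_{2r}$, so
$\int h^2g_*\ge C^{-1}\int hg_*$. As $1/\beta\ge1+\lambda h$, we get
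$c_*\ge(1+\lambda/C)\lambda^2\int hg_*$, and therefore
\[
\limsup_{N\to\infty}\,(\log N)\,\lambda^2\int hg_*<4\pi\sigma^2 .
\]
By the first inequality for $\Lambda$ in the proof of
Proposition~\ref{p:gamma}, the table would give a value of
$\lambda^2\gamma_e$ strictly below the true branching rate $4\pi\sigma^2$.

\begin{thebibliography}{99}

\bibitem{BEP} M.~T. Barlow, S.~N. Evans and E.~A. Perkins. Collision
local times and measure-valued processes. \emph{Canad. J. Math.}
\textbf{43} (1991), 897--938.

\bibitem{BDE} N.~H. Barton, F. Depaulis and A.~M. Etheridge. Neutral
evolution in spatially continuous populations. \emph{Theor. Popul. Biol.}
\textbf{61} (2002), 31--48.

\bibitem{BEV} N.~H. Barton, A.~M. Etheridge and A. V\'eber. A new model
for evolution in a spatial continuum. \emph{Electron. J. Probab.}
\textbf{15} (2010), 162--216.

\bibitem{CDE} J.~A. Chetwynd-Diggle and A.~M. Etheridge. SuperBrownian
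motion and the spatial Lambda-Fleming-Viot process. \emph{Electron. J.
Probab.} \textbf{23} (2018). arXiv:1705.10250.

\bibitem{CDP} J.~T. Cox, R. Durrett and E.~A. Perkins. Rescaled voter
models converge to super-Brownian motion. \emph{Ann. Probab.} \textbf{28}
(2000), 185--234.

\bibitem{CP} J.~T. Cox and E.~A. Perkins. Rescaling the spatial
Lambda-Fleming-Viot process and convergence to super-Brownian motion.
\emph{Electron. J. Probab.} \textbf{25} (2020). Our references are to the
2019 version, arXiv:1909.03277.

\bibitem{E08} A.~M. Etheridge. Drift, draft and structure: some
mathematical models of evolution. \emph{Banach Center Publ.} \textbf{80}
(2008), 121--144.

\bibitem{EFPS} A. Etheridge, N. Freeman, S. Penington and D. Straulino.
Branching Brownian motion and selection in the spatial
$\Lambda$-Fleming-Viot process. \emph{Ann. Appl. Probab.} \textbf{27}
(2017), 2605--2645.

\bibitem{JS} J. Jacod and A.~N. Shiryaev. \emph{Limit Theorems for
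Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{KV} C. Kipnis and S.~R.~S. Varadhan. Central limit theorem for
additive functionals of reversible Markov processes and applications to
simple exclusions. \emph{Comm. Math. Phys.} \textbf{104} (1986), 1--19.

\bibitem{PSV} G.~C. Papanicolaou, D. Stroock and S.~R.~S. Varadhan.
Martingale approach to some limit theorems. In \emph{Papers from the Duke
Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{P02} E.~A. Perkins. Dawson--Watanabe superprocesses and
measure-valued diffusions. In \emph{Lectures on Probability Theory and
Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. \textbf{1781},
Springer, 2002.

\end{thebibliography}

\end{document}
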